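\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}


\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\BBP}{\mathbb{P}}

\begin{document}

\title{\vspace{-1cm}Long cycles in random subgraphs from two crossing chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $G$ be a finite graph of minimum degree at least $k$, and form $G_p$ by
keeping its edges independently with probability $p$. Krivelevich, Lee and
Sudakov proved that if $pk\to\infty$, then $G_p$ asymptotically almost surely
has a cycle of length at least $(1-o(1))k$, and Riordan later found a short
proof. We give a simpler one. Our cycle uses at most two edges outside a depth
first search forest, and it is found by counting edges once at their lower
ends and once at their upper ends. For $p=c/k$, a variant of the count gives a
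cycle of length at least $(1-O(c^{-1/2}))k$, improving the bound
$(1-O(c^{-1/5}))k$ of Ehard and Joos.
\end{abstract}

\section{Introduction}

Large degrees force long cycles. The basic result of this kind is due to
Dirac \cite{Dirac}: a graph of minimum degree at least $k\ge2$ has a cycle of
length at least $k+1$, and the complete graph $K_{k+1}$ shows that one cannot
ask for more. This paper concerns how much of this conclusion survives when
most of the edges are deleted at random.

For a graph $G$ and $p\in[0,1]$, write $G_p$ for the random spanning subgraph
in which the edges of $G$ are kept independently with probability $p$. We let
$G$ and $p$ depend on the parameter $k$, and say that an event holds
\emph{asymptotically almost surely} (\emph{a.a.s.}) if its probability tends
to $1$ as $k\to\infty$. The order of $G$ may be arbitrarily large in terms
of $k$.

When $G=K_n$ we recover the binomial random graph $G(n,p)$. Ajtai, Koml\'os
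and Szemer\'edi \cite{AjKoSz} and Fernandez de la Vega \cite{Vega} showed that
it typically has an almost spanning path once $pn$ is large. Cycles were
treated by Bollob\'as, Fenner and Frieze \cite{BoFeFr} and by Frieze
\cite{Frieze}. Krivelevich, Lee and Sudakov \cite[Theorem 1.3]{KLS} proved the
following extension to arbitrary host graphs.

\begin{thm}\label{thm:main}
Fix $\varepsilon>0$, and let $\omega=\omega(k)\to\infty$. If $G$ is a finite
graph of minimum degree at least $k$ and $p\ge\omega/k$, then a.a.s.\ $G_p$
has a cycle of length at least $(1-\varepsilon)k$.
\end{thm}

Their proof rests on a decomposition of $G_p$ into highly connected pieces.
Riordan \cite{Riordan} gave a much shorter proof, which is the simplest one
that we know of. It explores $G_p$ by depth first search and splits into two
cases. In the first, a single chord closes a long cycle. In the second, three
successive double counting arguments produce a path of length
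$\varepsilon^{-2}k$ in the search forest with few exceptional vertices, and
the cycle is built along this path from a chain of about $10/\varepsilon$
overlapping chords.

We give a proof of Theorem \ref{thm:main} which needs neither the case
distinction, nor the special path, nor the chain. The point is that two
crossing chords are always enough, and that the place where they cross can be
found by averaging.

The argument also gives a better error term. By following Riordan's strategy,
Ehard and Joos \cite{EhJo} obtained a cycle of length at least
$(1-O(c^{-1/5}))k$ for $p=c/k$. A small change in our last step yields the
following.

\begin{thm}\label{thm:quant}
Let $G$ be a graph on $n$ vertices of minimum degree at least $k$, let
$c\ge400$, and let $c/k\le p\le1$. With probability at least $1-e^{-n/8}$, the
graph $G_p$ has a cycle of length at least $(1-10c^{-1/2})k$.
\end{thm}

Several related results are known. For $p\ge(1+\varepsilon)\log k/k$, a
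separate theorem of \cite{KLS}, which we do not revisit, gives a path of length
$k$, and Glebov, Naves and Sudakov \cite{GlNaSu} obtained a cycle of length at
least $k+1$. For $p=(1+\varepsilon)/k$, cycles of length $\Omega(k)$ were found
by Krivelevich and Samotij \cite{KrSa}, and under an average degree condition
by Hou and Yin \cite{HoYi}. Christoph, M\"uyesser and Wigderson \cite{ChMuWi}
recently extended Theorem~\ref{thm:main} to graphs of average degree $k$, by a
considerably longer argument based on a structure theorem of Pokrovskiy and the
regularity lemma.

We share our starting point with the earlier proofs. The use of depth first
search in this area goes back to \cite{BeKrSu,KrSu}. That the search queries
few edges, and that each remaining edge joins a vertex to an ancestor, was
exploited in \cite[Lemma 4.1]{KLS}. The notion of a poor vertex, and the
observation that such vertices are rare, are Riordan's \cite{Riordan}. Closing
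a cycle with two crossing chords is the familiar step from the proofs of the
Hamiltonicity theorems of Dirac \cite{Dirac} and Ore \cite{Ore}. Our
contribution is to attach such a pair of chords to every edge of the forest,
and to average over these edges.

Section \ref{sec:prelim} recalls the search and Chernoff's inequality, which
is the only result that we use without proof. Theorem \ref{thm:main} is proved
in Section \ref{sec:cycles}, and Theorem \ref{thm:quant} in
Section~\ref{sec:quant}.

\medskip

\noindent\textbf{Notation}. Graphs are finite and simple, $k$ is a positive
integer, and $G\setminus S$ denotes $G$ with the vertex set $S$ deleted. We
picture a rooted forest with its roots at the top. A vertex is not counted
among its own ancestors or descendants, and a \emph{leaf} is a vertex without
children. A path in the forest is \emph{vertical} if it runs from a vertex down
to one of its descendants, or is a single vertex. An edge, not necessarily of
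the forest, is \emph{vertical} if it joins a vertex (its \emph{lower end}) to
an ancestor (its \emph{upper end}). Its \emph{span} is then the distance
between its ends in the forest.

\section{Preliminaries}\label{sec:prelim}

\subsection{Depth first search algorithm}

To \emph{query} an edge of $G$ is to reveal whether it belongs to $G_p$. The
depth first search (DFS) keeps a stack of vertices, which is initially empty.
A vertex is \emph{new} if it has never been on the stack. The following steps
are repeated until the stack is empty and no vertex is new.
\begin{itemize}
\setlength{\itemsep}{1pt}
\item If the stack is empty, put a new vertex on it, and make this vertex a
root.
\item Otherwise, let $v$ be the most recently added vertex on the stack. If
some unqueried edge of $G$ joins $v$ to a new vertex $w$, query it, and if it
belongs to $G_p$, put $w$ on the stack and make it a child of $v$. If there is
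no such edge, remove $v$ from the stack.
\end{itemize}
Here and later, all choices are made by some fixed rule. The outcome is a
rooted spanning forest $T$ of $G_p$, with one edge for each positive answer.

\emph{Every edge of $G$ that the DFS does not query is vertical.} Indeed, let
$uv$ be such an edge, where $v$ leaves the stack before $u$ does. When $v$ is
about to leave, $u$ cannot be new. Hence $u$ is on the stack, which at that
moment consists of $v$ and its ancestors.

\subsection{Probabilistic tools}

Chernoff's inequality (see \cite[Theorem 2.3]{McDiarmid}) states that a
binomial random variable $X$ with mean $\mu$ satisfies
$\BBP(X\le(1-\lambda)\mu)\le e^{-\lambda^2\mu/2}$ for $0<\lambda<1$. We use it
once, in the following standard way.

\begin{lem}\label{lem:queries}
Let $p>0$. Suppose that a procedure queries distinct edges of $G$, choosing
each according to the previous answers, and never receives more than $3n$
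positive answers. Then with probability at least $1-e^{-n/8}$ it makes at most
$4n/p$ queries.
\end{lem}

\begin{proof}
We may read the answers from an infinite sequence of independent trials with
success probability $p$. The number $X$ of successes among the first
$\lceil4n/p\rceil$ trials has mean $\mu\ge4n$. If more than $4n/p$ queries are
made, then $X\le3n\le3\mu/4$, which has probability at most
$e^{-\mu/32}\le e^{-n/8}$.
\end{proof}

\section{Cycles of length $(1-o(1))k$}\label{sec:cycles}

From now on, $G$ has $n$ vertices and minimum degree at least $k$.

\subsection{Crossing chords and long cycles}\label{sec:chords}

Run the DFS to obtain $T$. For each vertex $w$ with a parent $v$, consider two
sets of vertical edges:
\begin{align*}
A(w)&=\{xw\in E(G): x\text{ is an ancestor of }w\},\\
B(w)&=\{vy\in E(G): y=w\text{ or }y\text{ is a descendant of }w\}.
\end{align*}
Scan each of these sets in order of non-increasing span, querying the edges
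whose status is not yet known, and stop at the first edge that belongs to
$G_p$. There is such an edge, since both sets contain the edge $vw$ of $T$. Let
$a(w)$ and $b(w)$ be the spans of the edges at which the scans of $A(w)$ and
$B(w)$ stop. For a root $w$, put $a(w)=b(w)=0$.

\begin{lem}\label{lem:cycle}
If $a(w)+b(w)\ge3$, then $G_p$ has a cycle of length $a(w)+b(w)$.
\end{lem}

\begin{proof}
Let $xw$ and $vy$ be the edges at which the two scans stop. The path in $T$
from $x$ down to $v$ has $a(w)$ vertices, the path in $T$ from $y$ up to $w$
has $b(w)$ vertices, and these paths are disjoint. The edges $vy$ and $wx$ join
them into a cycle.
\end{proof}

Let $m$ be the total number of edges queried by the DFS and the scans. The
next lemma is deterministic: it holds for every outcome of the queries.

\begin{lem}\label{lem:count}
Let $0<\delta\le1/4$. If $a(w)+b(w)\le(1-2\delta)k$ for every vertex $w$, then
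$m\ge\delta^3kn/3$.
\end{lem}

Before proving this counting lemma, we deduce the theorem from it.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\varepsilon\le1/2$. Put $\delta=\varepsilon/2$. The DFS
receives fewer than $n$ positive answers, and each of the fewer than $2n$ scans
receives at most one. Since $n>k$, Lemma~\ref{lem:queries} shows that a.a.s.\
$m\le4n/p\le4kn/\omega$, which is less than $\delta^3kn/3$ for large $k$. Then
by Lemma~\ref{lem:count} some vertex $w$ has $a(w)+b(w)>(1-\varepsilon)k\ge3$,
and Lemma \ref{lem:cycle} gives the cycle.
\end{proof}

\subsection{Proof of the counting lemma}\label{sec:count}

The idea is clearest when $T$ is a single vertical path. Counting the
unqueried edges at their lower ends then gives at most $\sum_wa(w)$, and
counting them at their upper ends gives at most $\sum_wb(w)$. So there are at
most $(1-2\delta)kn/2$ of them, and many edges must have been queried. In
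general we prune $T$, so that what remains splits into few vertical paths, and
apply this count to each path.

\begin{proof}[Proof of Lemma \ref{lem:count}]
Let $H$ be the spanning subgraph of $G$ formed by the edges that were never
queried. All of them are vertical. By the order of the scans, an edge of $H$ in
$A(w)$ has span at most $a(w)$, and an edge of $H$ in $B(w)$ has span at most
$b(w)$. In particular, all edges of $H$ have span at most $k$. Since a vertex
has at most one ancestor at each distance, each vertex $w$ is the lower end of
at most $a(w)\le(1-2\delta)k$ edges of $H$.

\medskip
\noindent\textbf{Step 1: Pruning the forest.}
Call a vertex \emph{poor} if it has fewer than $\delta k$ descendants, and let
$S$ be the set of poor vertices. A poor vertex has degree at most
$(1-2\delta)k+\delta k$ in $H$, so it meets at least $\delta k$ queried edges.
Descendants of poor vertices are poor, so $T\setminus S$ is a rooted forest,
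say with $\ell$ leaves. Each of these leaves has at least $\delta k$
descendants in $T$, all of them poor, and no two of the leaves have a common
descendant. Therefore
\begin{equation}\label{eq:prune}
|S|\le\frac{2m}{\delta k}\qquad\text{and}\qquad\ell\le\frac{|S|}{\delta k}.
\end{equation}

\medskip
\noindent\textbf{Step 2: Counting the edges.}
In $T\setminus S$, link each vertex other than a leaf to one of its children.
This partitions the vertices of $T\setminus S$ into $\ell$ vertical paths. Call
an edge of $H$ \emph{inner} if its ends lie on the same path.

Let $w_1,\ldots,w_r$ be one of the paths, listed from the top. For
$2\le i\le r$, at most $a(w_i)$ inner edges have lower end $w_i$. At most
$b(w_i)$ inner edges have upper end $w_{i-1}$, since these edges lie in
$B(w_i)$ and have distinct spans. Thus twice the number of inner edges on this
path is at most
\[
\sum_{i=2}^{r}\big(a(w_i)+b(w_i)\big)\le(1-2\delta)kr,
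\]
and altogether there are at most $(1-2\delta)kn/2$ inner edges.

Since spans in $H$ are at most $k$, the lower end of any other edge of $H$ is
either poor or among the top $k$ vertices of a path. So there are at most
$k(|S|+\ell k)$ such edges, and by \eqref{eq:prune} this is at most
$2m/\delta+2m/\delta^2$. Adding the $m$ queried edges, we obtain
\[
\frac{kn}{2}\le|E(G)|
\le\frac{(1-2\delta)kn}{2}+\frac{2m}{\delta}+\frac{2m}{\delta^2}+m
\le\frac{kn}{2}-\delta kn+\frac{3m}{\delta^2},
\]
where we used $2\delta+\delta^2\le1$. Hence $m\ge\delta^3kn/3$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Cycles of length $(1-O(c^{-1/2}))k$}\label{sec:quant}

For $p=c/k$, the proof above already gives the error term $O(c^{-1/3})$. To do
better, we sum degrees only over vertices that lie well above the points where
the pruned forest branches.

\begin{proof}[Proof of Theorem \ref{thm:quant}]
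Put $\delta=5c^{-1/2}$. As $k\ge c\ge400$, we have $\delta\le1/4$,
$\delta k\ge8$ and $(1-2\delta)k\ge3$. Query edges as in Section
\ref{sec:chords}. By Lemmas \ref{lem:queries} and \ref{lem:cycle}, it suffices
to show that if $a(w)+b(w)\le(1-2\delta)k$ for all $w$, then $m>4kn/c$. Under
this assumption, define $H$, $S$ and $\ell$ as in Section~\ref{sec:count}, so
that \eqref{eq:prune} holds.

The forest $T\setminus S$ has $\ell$ leaves, and hence at most $\ell$ vertices
with two or more children. Deleting the edges from these vertices to their
children splits it into at most $2\ell$ vertical paths. Discard the lowest $k$
vertices of each path (all of them, if there are fewer), and let $W$ be the set
of vertices that remain on the paths. Then
\begin{equation}\label{eq:W}
n\le|W|+|S|+2\ell k.
\end{equation}

Consider a path $w_1,\ldots,w_{r+k}$ with $r\ge1$, listed from the top. For
$i\le r$, the only descendants of $w_i$ in $T\setminus S$ within distance $k$
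are $w_{i+1},\ldots,w_{i+k}$. Thus $w_i$ has degree at most $a(w_i)+b(w_{i+1})$
in $H\setminus S$, and the sum of these degrees over $i\le r$ is at most
\[
\sum_{i=1}^{r+1}\big(a(w_i)+b(w_i)\big)\le(1-2\delta)kr+k.
\]
An edge of $H$ between $W$ and $S$ has its lower end in $S$, so there are at
most $k|S|$ such edges. Summing the degrees in $G$ over $W$ now gives
\[
k|W|\le(1-2\delta)k|W|+2\ell k+k|S|+2m,
\]
that is, $2\delta k|W|\le2\ell k+k|S|+2m$. By \eqref{eq:W} and
\eqref{eq:prune},
\[
2\delta kn\le2m+\Big(\frac{2}{\delta k}+1+2\delta+4\Big)k|S|
\le2m+\frac{23}{4}\cdot\frac{2m}{\delta}\le\frac{12m}{\delta}.
\]
Hence $m\ge\delta^2kn/6=25kn/(6c)>4kn/c$.
\end{proof}

\section{Concluding remarks}

In the proof of Lemma \ref{lem:count}, the minimum degree is needed only to
bound the number of poor vertices, and elsewhere the average degree would do.
However, the lemma fails under an average degree condition alone. For even
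$k$, let $G$ consist of a clique on $k/2$ vertices completely joined to a much
larger independent set, so that the average degree is close to $k$. If $p=1$
and the search visits the clique first, then $m<3n$, but $a(w)+b(w)=k/2+1$ for
every vertex $w$ other than the root. A comparably short proof of the theorem
of \cite{ChMuWi} would therefore need a further idea.

We do not expect the error term in Theorem \ref{thm:quant} to be optimal. For
$G=K_{k+1}$ and $p=c/k$, Frieze \cite{Frieze} showed that a longest cycle
misses a proportion $(1+o(1))ce^{-c}$ of the vertices, where $o(1)$ tends to
zero as the constant $c$ grows. Ehard and Joos \cite{EhJo} proved the
corresponding bound for paths in every host graph of minimum degree at least
$k$. It would be interesting to know whether it also holds for cycles.

\end{document}
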